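# Morphing Planar Graph Drawings on a Linear Grid: Two Bends Suffice, and Lower Bounds without Bends

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether two planar straight-line drawings of an $n$-vertex graph on an $O(n)\times O(n)$ grid can be morphed through straight-line drawings on such a grid. We prove that the answer is no for two natural kinds of morphs, and that two bends per edge overcome both obstacles.

With two bends per edge, $O(n)$ horizontal and vertical morphs on an $O(n)\times O(n)$ grid suffice for every connected planar graph. This answers a question of Biedl, Lubiw and Spalding-Jamieson. Without bends, horizontal and vertical morphs may need a grid of side $\Omega(n^{18/17})$. Morphs in arbitrary directions may need side $\Omega(n\log n)$, unless some step moves a vertex by $\Omega(n/\log^{11}n)$. The unrestricted straight-line problem remains open.

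## 1 Introduction

Every planar graph has a straight-line drawing on an $O(n)\times O(n)$ grid [6, 14]. Much less is known about moving from one such drawing to another.

Two planar drawings of a connected graph are ***compatible*** if they have the same embedding and the same outer face. A ***linear morph*** moves every vertex and bend along a line at constant speed. A ***linear morph sequence*** is a list of ***explicit drawings***, consecutive ones being joined by linear morphs. It is ***planarity-preserving*** if the drawing is planar at all times. Biedl, Lubiw and Spalding-Jamieson [4] posed the following.

**Open Problem.** *Given compatible straight-line drawings on an $O(n)\times O(n)$ grid, can we always join them by a planarity-preserving linear morph sequence whose explicit drawings are straight-line and lie on an $O(n)\times O(n)$ grid?*

Without a bound on the grid, $O(n)$ linear morphs suffice and are sometimes necessary [1, 9]. The answer is yes for Schnyder drawings [2]. Di Battista and Frati [7] showed that the morph of Floater and Gotsman [10] can lose an exponential factor in resolution. Their bound concerns that one algorithm, and we know of no earlier superlinear bound on the grid size for a general class of morphs.

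Bends help. Improving on Lubiw and Petrick [13], the authors of [4] obtained $O(n)$ linear morphs on an $O(n)\times O(n)$ grid with an unspecified constant number of bends per edge. They asked whether one or two bends are enough. We show that two are. A linear morph is ***horizontal*** [***vertical***] if all points move horizontally [vertically].

**Theorem 1.** *Let $P$ and $Q$ be compatible straight-line drawings of a connected planar graph with $n$ vertices on an $O(n)\times O(n)$ grid. They are joined by a planarity-preserving sequence of $O(n)$ horizontal and vertical morphs in which every explicit drawing lies on an $O(n)\times O(n)$ grid and has at most two bends per edge. The sequence can be computed in $O(n^2\log n)$ time.*

Horizontal and vertical morphs are the main tool of [3, 4, 12]. On a fine enough grid they suffice without bends, since they can approximate any continuous morph. Our second result shows that on a linear grid they do not. So the bends in Theorem 1 cannot be removed, however many steps are allowed.

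**Theorem 2.** *For every large $n$, some connected planar graph with $n$ vertices has compatible straight-line drawings $P$ and $Q$ on an $O(n)\times O(n)$ grid with the following property. Every planarity-preserving sequence of horizontal and vertical morphs from $P$ to $Q$ through straight-line grid drawings has an explicit drawing of width or height $\Omega(n^{18/17})$.*

The other natural attack on the Open Problem is to take a continuous morph, sample it at short intervals, and round the samples to the grid. This fails too, even if the drawing may be rescaled at will. A ***rescaling*** is a homothety with positive ratio.

**Theorem 3.** *There is a constant $c>0$ such that for infinitely many $n$, some connected planar graph with $n$ vertices has compatible straight-line drawings $P$ and $Q$ on an $O(n)\times O(n)$ grid with the following property. Every planarity-preserving linear morph sequence from $P$ to $Q$ through straight-line drawings on a grid of side $c\,n\log n$ contains a step that is not a rescaling and moves some vertex by more than $c\,n/\log^{11}n$.*

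With two bends this obstacle also disappears. After one rescaling at each end, the morph of Theorem 1 can be cut into steps of unit length (Appendix A).

Theorems 2 and 3 do not settle the Open Problem. Each of our two pairs of drawings can be joined by a single linear morph of a kind that the corresponding theorem excludes. The theorems show that any positive solution must use both oblique steps and very long steps.

Theorem 1 builds on the reduction to box drawings of [4], the slides of Biedl, Lubiw, Petrick and Spriggs [3], and the simultaneous slides of van Goethem, Speckmann and Verbeek [15]. Its new ingredient turns many edges by a right angle at once, by temporarily giving the vertex boxes staircase corners. Chaplick et al. [5] use polygons in a related way to morph rectangular duals. Theorem 3 uses a lower bound of Frati [11].

### 1.1 Preliminaries

A drawing lies on a ***grid of side $L$*** if its vertices and bends have integer coordinates and its width and height are at most $L$. As in [4], degenerate bends may be added or deleted at grid points of an edge, and they count towards the number of bends.

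In a ***box drawing*** the vertices are disjoint axis-parallel rectangles of positive area. Each edge is a single horizontal or vertical segment, and there are no crossings. The ends of the edges are ***ports***. They are distinct, and none is at a box corner.

A box drawing ***carries*** a poly-line drawing with two bends per edge: put each vertex at an interior point of its box and join it to its ports. The choice of interior points can be changed by one horizontal and one vertical morph. Two box drawings are ***parallel*** if each side of each box has the same sequence of edges in both.

We use three known results.

**Fact A** ([4], Section 3 and Appendix B). *Let $P$ be a planar straight-line drawing on a grid of side $O(n)$, with all coordinates multiplied by $3$. In $O(n^2)$ time one can find a planarity-preserving sequence of $O(n)$ linear morphs, on a grid of side $O(n)$, from $P$ to a drawing carried by a box drawing. Each step is of one of two types.*

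1. *One vertex moves horizontally.*
2. *A straight edge $uv$, with $u$ below $v$ and both still at their positions in $P$, receives bends at $u$ and $v$. These move to points $p_u,p_v$ on a common vertical line, one row above $u$ and one row below $v$. The quadrilateral $u\,p_u\,p_v\,v$ is convex and is free of the rest of the drawing.*

The box drawing in [4] may have ports at corners. Refining the grid once more and widening the boxes removes them.

**Fact B** ([3], Theorem 5.3, in the form used in [4], Section 1.1 and Appendix G). *Two parallel box drawings of a connected graph on a grid of side $O(n)$ are joined by $O(n)$ horizontal and vertical morphs through box drawings on a grid of side $O(n)$. These can be found in $O(n^2)$ time.*

**Fact C** (Frati [11]). *There is a constant $0<c_0\le1$ such that every planar grid drawing of $K_{2,j}$ has width or height at least $c_0j$.*

## 2 Algorithm Overview

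The algorithm for Theorem 1 has three phases.

- **Phase I.** Morph $P$ and $Q$ to drawings carried by box drawings $B$ and $B'$ (Section 3).
- **Phase II.** Make $B$ parallel to $B'$ in $O(n)$ rounds. Each round turns a set of edges clockwise by a right angle, using $O(1)$ morphs (Section 4).
- **Phase III.** Morph between the parallel drawings by Fact B, keeping each vertex at the centre of its box. Doubling the grid makes the centres grid points.

In [4], the analogue of Phase II adds bends to the edges of the box drawing. We never do this, so the only bends are the two ports. The lower bounds are independent of the algorithm and are proved in Sections 5 and 6.

## 3 Reduction to Box Drawings

Fact A already uses only two bends per edge, so we need only replace its steps of type 2.

Insert the two bends at the points that cut $uv$ into three equal parts. These are grid points, and their heights lie between those of $p_u$ and $p_v$. Move both bends horizontally onto the segment $p_up_v$, and then vertically to $p_u$ and $p_v$. The edge remains $y$-monotone and stays in the convex quadrilateral, so planarity is preserved.

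## 4 Morphing Box Drawings with Two Bends

### 4.1 Slides

A ***figure*** is a finite set of points joined by horizontal and vertical segments that meet only at common endpoints. We also allow two points to ***touch***, meaning that they coincide and are regarded as joined by a segment of length zero.

A change of $x$-coordinates is ***legal*** if vertical segments stay vertical, touching pairs stay together, and the points and vertical segments on every horizontal line keep their strict order. Two exceptions are allowed: a horizontal segment may shrink to a touching pair, and a touching pair may open into a horizontal segment.

Differences of $x$-coordinates vary linearly during a horizontal morph. So the morph that performs a legal change passes only through figures, and no segment reverses its direction.

A succession of legal changes is legal if no pair is both shrunk and opened. Replacing each $x$-coordinate by its rank is legal too. Hence such a succession can be performed as *one* horizontal morph, whose result has width at most the number of points.

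The next lemma is the slide of [3], in the form that we need.

**Lemma 4.** *Let $p,q$ be points of a figure such that no vertical segment leaves $p$ downwards and none leaves $q$ upwards.*

1. *If $pq$ is a horizontal segment with $p$ on the left, then a legal change shrinks it to a touching pair.*
2. *Suppose that $p$ and $q$ touch, that no segment leaves $p$ leftwards, and that none leaves $q$ rightwards. Then a legal change opens the pair, with $p$ on the right.*

*In both cases no other pair is shrunk or opened.*

*Proof.* Let $\ell$ be the horizontal line through $p$. Shift the following points to the right, by $|pq|$ in case 1 and by $1$ in case 2:

- the point $p$;
- all points above $\ell$ with $x\ge x(p)$;
- all points on or below $\ell$ with $x>x(q)$.

A vertical segment with abscissa in $[x(p),x(q)]$ can meet $\ell$ only by going up from $p$ or down from $q$. So both ends of every vertical segment are treated alike. On each horizontal line, everything to the right of a shifted object is shifted, with the single exception of $q$. ∎

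Rotating the lemma counterclockwise by a right angle gives ***vertical slides***, which lift $p$.

### 4.2 Performing quarter turns

Call a set $S$ of edges of a box drawing ***turnable*** if, on every side of every box, the ports of $S$ come last in clockwise order.

**Lemma 5.** *Let $S$ be a turnable set of vertical edges in a box drawing $B$ on a grid of side $O(n)$. There is a box drawing $B^*$ in which every port of $S$ has passed the next box corner clockwise, all other ports are on their old sides, and all cyclic orders are unchanged.*

*Drawings carried by $B$ and $B^*$ are joined by $O(1)$ horizontal and vertical morphs, on a grid of side $O(n)$ and with two bends per edge. The side of the grid of $B^*$ is at most an absolute constant times $n$.*

*The same holds for a turnable set of horizontal edges.*

*Proof.* The ports of $S$ are the rightmost ports on each top side and the leftmost ports on each bottom side. Multiply all coordinates by $4$, and regard the box sides and the edges as a figure.

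On each top side that has ports of $S$, add a point one unit to the left of the leftmost of them. On each such bottom side, add a point one unit to the right of the rightmost of them. Call the added points ***marks***.

*Stage 1 (horizontal).* In a box $[x_1,x_2]\times[y_1,y_2]$, let $p=(x_1+1,y_1+2)$ and $q=(x_2-1,y_1+2)$. Move the vertex to $p$. Add to the figure a path that runs down from the top side to $p$, right to $q$, and down to the bottom side.

Shrink $pq$ in every box by Lemma 4, and identify $p$ with $q$. Each path is now a vertical segment through the vertex. All top ports and marks are to its right, and all bottom ports and marks are to its left. Add the horizontal segment through the vertex across the box. The two segments form the ***cross*** of the vertex.

*Stage 2 (vertical).* Split every mark and every port of $S$ into a touching pair, consisting of a left copy and a right copy. An edge leaving upwards stays with the left copy, and an edge leaving downwards stays with the right copy. Open each pair by a vertical slide that lifts the left copy.

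The top right and bottom left parts of each box become staircases that descend to the right. Each edge of $S$ now runs from a convex corner of a top right staircase up to a convex corner of a bottom left staircase. No segment leaves its lower end rightwards, and none leaves its upper end leftwards. So vertical slides shrink all edges of $S$ to touching pairs.

*Stage 3 (horizontal).* Consider the touching pair of an edge of $S$. Let $p$ be the corner that was its upper end and $q$ the corner that was its lower end. Segments leave $p$ only upwards and rightwards, and they leave $q$ only downwards and leftwards. By Lemma 4(2), we can open every such pair into a horizontal edge.

Now consider the horizontal steps of the staircases. On a top side these are the steps to the right of the mark, and on a bottom side those to its left. The left end of such a step has no segment going down, and its right end has none going up. Shrink all these steps by Lemma 4(1), and identify their ends.

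Every box is a rectangle again, and the marks have become its top right and bottom left corners. The top ports of $S$ are now the first ports, in clockwise order, of the right side. The bottom ports of $S$ are the first ports of the left side. Deleting the crosses gives $B^*$.

*Planarity and size.* Within a stage, no pair is both shrunk and opened. So each stage is one morph, and it ends with coordinates that are ranks among $O(n)$ points.

During Stage 1 every vertex lies inside its rectangle. During Stages 2 and 3 the cross divides the polygon of a vertex into two rectangles and two regions bounded by monotone staircases. The vertex therefore sees the entire boundary of its polygon. So at all times the segments from a vertex to its ports stay inside its polygon and meet only at the vertex. The carried drawing is thus planar, and its only bends are the ports.

For horizontal edges, rotate the argument by a right angle. ∎

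### 4.3 Planning quarter turns

A ***wedge*** $w=(e,e')$ is a pair of edges that are consecutive in clockwise order around a vertex. Let $a(w)\in\{0,\dots,4\}$ be the number of box corners passed in $B$ from the port of $e$ to the port of $e'$. Define $a'(w)$ likewise for $B'$. The next lemma parallels the twist equations of [3, 4].

**Lemma 6.** *There is an integer function $\rho$ on the edges, with $0\le\rho=O(n)$, such that*
$$a'(w)-a(w)=\rho(e')-\rho(e)\qquad\text{for every wedge }w=(e,e').\tag{1}$$
*Moreover, the direction of each edge $e$ in $B'$ is its direction in $B$ turned clockwise by $\rho(e)$ right angles.*

*Proof.* The values $a(w)$ sum to $4$ around each vertex. The values $2-a(w)$ sum to $4$ around each inner face and to $-4$ around the outer face, because they measure the turning of the face boundary. The same holds for $a'$.

Thus $a'-a$ sums to zero around every face of the medial graph, whose nodes are the edges and whose arcs are the wedges. This graph is plane and connected, so (1) has an integer solution.

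Add a constant so that the statement about directions holds for one edge. By (1) and connectivity, it then holds for all edges. Finally, add a multiple of $4$ so that $0\le\min\rho\le3$. Since $|a'-a|\le4$, we have $\max\rho=O(n)$. ∎

*Proof of Theorem 1.* Apply Section 3 to $P$ and $Q$. While $\max\rho>0$, let $S$ be the set of edges on which $\rho$ is largest.

If $w=(e,e')$ has $e\in S$ and $e'\notin S$, then (1) gives $a(w)\ge a'(w)+1\ge1$. So $S$ is turnable. Apply Lemma 5 to the vertical edges of $S$. Their ports arrive first on their new sides, so the remaining edges of $S$ are still turnable. Apply Lemma 5 to those.

This round increases $a(w)$ by $1$ if $e'\in S$, and decreases it by $1$ if $e\in S$. So the conclusions of Lemma 6 remain true after we subtract $1$ from $\rho$ on $S$.

After $O(n)$ rounds $\rho=0$. The two box drawings then have the same edge directions and the same values on all wedges, so they are parallel. Fact B completes the morph. The run-time is analysed in Appendix A. ∎

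## 5 A Lower Bound for Horizontal and Vertical Morphs

We construct ten vertices that, on a small grid, can only be moved by affine maps with integer coefficients. They form two copies of one gadget.

### 5.1 The gadget

Let $e_1,e_2$ be a basis of the lattice $\mathbb Z^2$, and let $J_1,J_2\ge24$ be integers. In coordinates with respect to this basis and some lattice origin, the gadget has the vertices
$$a=(J_1,0),\quad b=(0,J_2),\quad p=(-1,-1),\quad q=(1,1),\quad r=(J_1-1,0),\quad s=(0,J_2-1).$$
Draw the triangle $pab$. Join $q$ to the corners of $pab$, join $r$ to those of $apq$, and join $s$ to those of $bpq$. Each of $q,r,s$ lies inside its triangle.

The next lemma, proved in Appendix B, says that a redrawing of the gadget with affine $y$-coordinates has nearly affine $x$-coordinates. Linear functions are always evaluated at the original positions of the vertices.

**Lemma 7.** *Let $y$ be a linear function such that $y_1=y(e_1)$ and $y_2=y(e_2)$ have the same sign and ratio in $[\frac12,2]$. Suppose that $v\mapsto(f(v),y(v))$ is a planar drawing of the gadget with the same faces and outer face. Let $\mu$ be the linear function with values $\mu_1=f(a)-f(r)$ at $e_1$ and $\mu_2=f(b)-f(s)$ at $e_2$. Put*
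$$\beta=\frac{|\mu_1y_2-\mu_2y_1|}{\min(|y_1|,|y_2|)}.$$
*Then any two values of $f-\mu$ on the gadget differ by at most $5\beta$.*

### 5.2 Two gadgets

Let $k=\lfloor n^{1/17}\rfloor$. All $o(1)$ terms refer to $k\to\infty$. For the first gadget take
$$e_1=(k^3+1,\;k^2),\qquad e_2=(k^3+k+1,\;k^2+1),$$
which have determinant $1$. For the second gadget take the same vectors with their coordinates exchanged. We mark the objects of the second gadget with a prime.

The two gadgets share the edge $ab$, and we set
$$b-a=k^4\,(k^7,\;k^7+1).$$
In each gadget, the equation $b-a=J_2e_2-J_1e_1$ determines integers $J_1,J_2=(1+o(1))k^{14}$. Consequently
$$a-p=k^{17}\big((1,0)+o(1)\big),\qquad a-p'=k^{17}\big((0,1)+o(1)\big).\tag{2}$$
The gadgets therefore lie on opposite sides of $ab$.

Attach to $p$ a path of $n-10$ vertices that runs to the left with unit spacing. This is the drawing $P$, and it lies on a grid of side $O(n)$. Call a drawing ***tame*** if its ten gadget vertices are the image of their positions in $P$ under an affine map with integer coefficients.

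**Lemma 8.** *Let $\delta=1/100$ and $L=\delta k^{18}$, with $k$ large. Suppose that a planarity-preserving horizontal or vertical morph joins two straight-line drawings on grids of side $L$. If the first is tame, so is the second.*

*Proof.* On the ten vertices, the coordinate that does not change is, up to an additive constant, a nonzero linear function $y(X,Y)=uX+vY$ with $u,v\in\mathbb Z$. Let $f$ be the other coordinate in the second drawing. We must show that $f$ is affine with integer coefficients.

By (2), we have $|u|,|v|\le2\delta k$. So $t=uk+v$ is a nonzero integer, and
$$y(e_1)=k^2t+u,\qquad y(e_2)=(k^2+1)t+u.$$
These two numbers have the same sign, ratio in $[\frac12,2]$, and absolute value at least $k^2/2$. The same holds in the second gadget. Lemma 7 thus gives linear functions $\mu$ and $\mu'$. They have integer coefficients, because both bases generate $\mathbb Z^2$.

*First we show that $\mu=\mu'$.* Put $\mu^*=\max(|\mu_1|,|\mu_2|)$. Then $\beta\le3\mu^*$, so $f-\mu$ varies by at most $15\mu^*$ on the first gadget. We have
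$$\mu(a-p)=(J_1+1)\mu_1+\mu_2,\qquad \mu(b-p)=\mu_1+(J_2+1)\mu_2.$$
It follows that $\min(J_1,J_2)\,\mu^*\le L+16\mu^*$, and hence $\mu^*\le2\delta k^4$.

So $f-\mu$ varies by at most $30\delta k^4$ on the first gadget. The coefficients of $\mu$ in the standard basis are at most $2\mu^*(k^3+k+1)\le5\delta k^7$ in absolute value. The same bounds hold for $\mu'$ on the second gadget.

Both gadgets contain $a$ and $b$. Therefore
$$|(\mu-\mu')(b-a)|\le60\delta k^4<k^4.$$
The left side is a multiple of $k^4$, so $\mu-\mu'$ vanishes on $(k^7,k^7+1)$. A nonzero integer linear function that does so has a coefficient of absolute value at least $k^7$. Hence $\mu=\mu'$.

*Now we show that $f-\mu$ is constant.* It varies by $o(L)$ on all ten vertices. So (2) shows that the standard coefficients of $\mu$ are at most $2\delta k$ in absolute value.

The quantity $|\mu_1y_2-\mu_2y_1|$ does not depend on the lattice basis. Computed in the standard basis, it is at most $8\delta^2k^2$. Thus $5\beta\le80\delta^2<1$ in both gadgets. Since $f-\mu$ is integer-valued, Lemma 7 shows that it is constant on each gadget, and hence on their union. ∎

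*Proof of Theorem 2.* Let $Q$ be any compatible drawing on a grid of side $O(n)$ that is not tame. For example, move $q$ from $(1,1)$ to $(2,2)$ in the coordinates of its gadget. By Lemma 8, no sequence on grids of side $L=\Omega(n^{18/17})$ reaches $Q$. ∎

With a smaller $\delta$, the proof works for any fixed finite set of directions of motion. Indeed, a lattice-preserving linear map makes a given rational direction horizontal, and it changes the side of the grid by a constant factor.

## 6 A Lower Bound for Short Steps

We draw $K_4$ and attach to each edge a gadget that stops the edge from turning past a prescribed direction. The six directions are chosen so that Ceva's theorem leaves almost no room to turn the other way.

### 6.1 The gadget

A ***$(k,j)$-latch*** consists of a triangle $aqp$ and a path $w_0,\dots,w_k$ inside it, each $w_i$ being joined to $a$ and $q$. We call the $2k$ triangles $aw_iw_{i+1}$ and $qw_iw_{i+1}$ its ***needles***. Each needle contains $j$ further vertices, each joined to $w_i$ and $w_{i+1}$. So each needle contains a $K_{2,j}$.

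An integer vector is ***primitive*** if its coordinates are coprime. The next lemma is proved in Appendix C. It says that a thin latch keeps its side $aq$ almost parallel to a lattice direction.

**Lemma 9.** *Let $g$ be a primitive vector, and let $(\xi,\eta)$ be orthonormal coordinates with origin $a$ and $\xi$-axis along $g$. Put $\lambda=c_0j|g|/2$. Consider a planar straight-line grid drawing of a $(k,j)$-latch of diameter at most $D$, in which the triangle $aqp$ has extent $H$ in the $\eta$-direction. Suppose that*
$$H|g|\le c_0j/2\qquad\text{and}\qquad k\lambda\ge10D.$$
*Then $|\xi(q)|\ge0.9\lambda$ and $|\eta(p)|\ge0.9H$. Moreover, $\xi(q)\eta(p)$ has the same sign as $\xi(q)\eta(p)-\eta(q)\xi(p)$.*

### 6.2 Six directions

Let $k$ be large and $M=k^4$. The vectors $s_1=(1,0)$, $s_2=(-1,1)$, $s_3=(0,-1)$ are the sides of a counterclockwise triangle. At the corner where $s_i$ starts, take the direction $d_i=\gamma_is_i-\gamma_i's_{i-1}$, with indices modulo $3$, where
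$$(\gamma_1,\gamma_2,\gamma_3)=(M+2,M+3,M+7),\qquad(\gamma'_1,\gamma'_2,\gamma'_3)=(M+1,M+5,M+6).$$
These directions are close to the medians. The numbers come from a Prouhet–Tarry–Escott identity and satisfy $\prod\gamma_i-\prod\gamma_i'=12$.

Apply the similarity $(x,y)\mapsto(kx-y,\;x+ky)$ to all six vectors, and divide each result by the greatest common divisor of its coordinates. This gives a primitive vector $g_e$ for each edge $e$ of $K_4$, that is, for three ***sides*** and three ***spokes***.

For the sides, $k/2\le|g_e|\le2k$. For the spokes the divisor is at most $2(k^2+1)$, so $|g_e|$ is $\Omega(k^3)$ and $O(k^5)$.

In a drawing of $K_4$, let $\tau_e$ be the angle from $g_e$ to the edge $e$. We measure it counterclockwise for spokes and clockwise for sides.

**Lemma 10.** *There are positive constants $\tau_0,c_1$ such that the following holds for large $k$. If a drawing of $K_4$ has all $\tau_e\in(0,\tau_0)$, then all $\tau_e\le c_1k^{-12}$. Moreover, there is a drawing in which all $\tau_e$ are equal, positive, and $\Theta(k^{-12})$.*

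*Proof.* At corner $i$, let $\alpha_i$ be the angle from side $i$ to the spoke, and let $\beta_i$ be the angle from the spoke to the other side. By Ceva's theorem, the spokes are concurrent if and only if
$$\Phi:=\sum_i\ln\frac{\sin\beta_i}{\sin\alpha_i}=0.$$
Regard $\Phi$ as a function of the six angles $\tau_e$.

We have $\det(s_i,d_i)=\gamma_i'$ and $\det(d_i,-s_{i-1})=\gamma_i$. The lengths of the vectors cancel in the sum, so
$$\Phi(0)=\ln\prod_i\frac{\gamma_i}{\gamma_i'}=(12+o(1))k^{-12}.$$
The partial derivative of $\Phi$ is $-\cot\alpha_i-\cot\beta_i$ for spoke $i$, and $-\cot\alpha_i-\cot\beta_{i+1}$ for side $i$. Near the medians all these angles are acute and bounded away from $0$ and $\pi/2$. So the derivatives lie between two negative constants, and both claims follow. ∎

### 6.3 The drawing

Let $N=8^k$. Take the drawing of $K_4$ from Lemma 10, scale it to diameter $N$, and round its vertices to the grid. The angles $\tau_e$ remain positive and $\Theta(k^{-12})$, and all six edges have length $\Theta(N)$.

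Fix an edge $e$ and write $g=g_e$. Name its ends $a$ and $p$ so that $p-a$ points almost along $g$. Choose the sign of the coordinate $\eta$ so that $\eta(p)>0$. Complete $g$ to a lattice basis $(g,h)$ with $\eta(h)>0$ and $|\xi(h)|\le|g|$.

In this basis, with origin $a$, write $p=(X,R)$. Then $R=\eta(p)|g|=\Theta(k^{-12}N|g|)$, which exceeds $4^{k+2}$. Also $R|\xi(h)|=O(N/k^2)$, so $X=\Theta(N/|g|)$.

Put $j=\lfloor X/32\rfloor$ and draw a $(k,j)$-latch with
$$q=(16j,0),\qquad w_i=(8j,4^i)\quad(0\le i\le k).$$
The $j$ vertices in the needle $aw_iw_{i+1}$ go at $(x,2\cdot4^i)$ for $4j<x\le5j$. Those in $qw_iw_{i+1}$ go at $(16j-x,2\cdot4^i)$ for the same values of $x$. This is a planar drawing of the latch.

The triangle $aqp$ has angles $O(k^{-12})$ at $a$ and $p$, so the six latches do not overlap. Together they form the drawing $P$. It has $n=\Theta\big(\sum_e kN/|g_e|\big)=\Theta(N)$ vertices and lies on a grid of side $O(n)$. Note that $k=\Theta(\log n)$.

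*Proof of Theorem 3.* Each latch has $\lambda=\Theta(N)$. We can therefore choose a constant $\delta>0$ such that every drawing on a grid of side $L=\delta kN$ has diameter at most $D=\sqrt2L$, where $10D\le k\lambda$ for all six latches.

Call a drawing ***latched*** if each edge $e$, with its fixed vector $g_e$, satisfies
$$0<\tau_e\le c_1k^{-12},\qquad\xi(q)\ge0.9\lambda,\qquad H\le2\eta(p).$$
The drawing $P$ is latched. We claim that a planarity-preserving step between drawings on grids of side $L$ preserves this property if it moves every vertex by at most $\sigma=N/k^{11}$.

Before the step, the latch of a spoke lies inside the outer triangle of $K_4$. So that triangle has diameter $\Omega(N)$. The shape of $K_4$ is almost fixed by its angles, so all six edges have length $\Omega(N)$. Hence all $\tau_e$ are $o(1)$ in absolute value after the step.

After the step we also have
$$H\le2c_1k^{-12}D+2\sigma=O(N/k^{11}).$$
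Since $|g|^2=O(k^{10})$, this gives $H|g|=o(N/|g|)=o(j)$. So Lemma 9 applies.

It gives $|\xi(q)|\ge0.9\lambda$. The value $\xi(q)$ has changed by at most $2\sigma$, so it is still positive. The triangle $aqp$ has kept its orientation, so the lemma also gives $\eta(p)\ge0.9H>0$. Thus all $\tau_e$ are positive, and Lemma 10 bounds them by $c_1k^{-12}$. This proves the claim.

A rescaling changes no angle and no sign, and it preserves $H\le2\eta(p)$. So $H=O(N/k^{11})$ afterwards, and Lemma 9 again shows that the new drawing is latched.

Let $Q$ be $P$ turned by a right angle. It is not latched, so it cannot be reached by such steps. Since $L=\Theta(n\log n)$ and $\sigma=\Theta(n/\log^{11}n)$, the theorem follows. ∎

## 7 Conclusions

On a linear grid, horizontal and vertical morphs can join any two compatible drawings of a connected graph if edges may bend twice, and they cannot if edges must be straight. The same is true of short steps, even with rescaling.

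The Open Problem remains unresolved for arbitrary linear morphs. A natural next case is that of morphs in which all vertices move in parallel, with a direction chosen freely at each step. We also do not know whether one bend per edge suffices.

## A Details for Section 4: Run-time and Unit Steps

**Run-time.** A stage of Lemma 5 need not be simulated slide by slide. We use compaction [8], as in Appendix D of [4].

Consider a horizontal stage. The new $x$-coordinates need only satisfy equalities along vertical segments and along the segments to be shrunk, together with strict inequalities between the other horizontally adjacent objects. A pair to be opened is given its intended order.

A plane sweep finds these $O(n)$ constraints in $O(n\log n)$ time. The slides prove that they are consistent. After contracting the equalities, longest paths in the resulting acyclic graph give a solution with integer values $O(n)$. Vertical stages are symmetric.

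Phase II therefore takes $O(n^2\log n)$ time. Phases I and III take $O(n^2)$ time.

**Unit steps.** Phase I begins with a rescaling by $3$. In its later steps, at most two points move along grid lines. They can be moved one at a time and one unit at a time, an edge always staying in its convex quadrilateral.

Every other step performs a legal change of a figure, or moves vertices inside their boxes. Sample such a morph finely and round all coordinates down. Equal coordinates remain equal, weak inequalities persist, and a difference that is at least $1$ at both ends remains at least $1$. So the rounded figures carry planar drawings, and consecutive ones are joined by planarity-preserving morphs of length at most $1$.

## B Details for Section 5

*Proof of Lemma 7.* We may assume that $y_1,y_2>0$. Put $\psi=f-\mu$ and $\alpha=\mu_1y_2-\mu_2y_1$. By the definition of $\mu$, we have $\psi(r)=\psi(a)$ and $\psi(s)=\psi(b)$.

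Suppose that $z$ is drawn inside a triangle $vuu'$, and that $y(z)$ lies strictly between $y(v)$ and each of $y(u),y(u')$. The horizontal line through $z$ meets the sides $vu$ and $vu'$ on opposite sides of $z$.

Put $\kappa_u=y(z-v)/y(u-v)>0$. The signed horizontal distance from the side $vu$ to $z$ is $f(z)-f(v)-\kappa_u(f(u)-f(v))$, which equals
$$E(u)=\psi(z)-\psi(v)-\kappa_u\big(\psi(u)-\psi(v)\big)+\frac{\alpha\det(z-v,\,u-v)}{y(u-v)}.$$
Here the determinant is taken for the original positions, in the basis $e_1,e_2$. So $E(u)$ and $E(u')$ have opposite signs.

First take $z=r$, $v=a$ and $\{u,u'\}=\{p,q\}$. The determinants are $\pm1$, so
$$E(u)/\kappa_u=\psi(a)-\psi(u)\pm\alpha/y_1.$$
Hence $\psi(a)$ is within $\beta$ of the interval between $\psi(p)$ and $\psi(q)$. By symmetry, so is $\psi(b)$.

Next take $z=q$, $v=p$ and $\{u,u'\}=\{a,b\}$. For $u=a$, the determinant has absolute value $2J_1$, and $y(a-p)\ge J_1y_1$. So the last term of $E(a)$ is at most $2\beta$ in absolute value, and $\kappa_a\le6/J_1\le1/4$. The same bounds hold for $b$.

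With $\Delta=|\psi(q)-\psi(p)|$, the opposite signs of $E(a)$ and $E(b)$ give
$$\Delta\le\tfrac14(\Delta+\beta)+2\beta.$$
So $\Delta\le3\beta$. All six values of $\psi$ therefore lie in an interval of length $\Delta+2\beta\le5\beta$. ∎

## C Details for Section 6

*Proof of Lemma 9.* Call the direction of $g$ horizontal, and call $\eta$ the height. A ***chord*** of a triangle is its intersection with a horizontal line.

*Every needle has a chord of length at least $\lambda$.* Complete $g$ to a lattice basis. In this basis the needle has vertical extent at most $H|g|$. Apply an integer shear so that the side joining its lowest and highest corners has horizontal extent at most $H|g|$.

If the longest chord has length $\ell|g|$, then the needle now has width at most $\ell+H|g|$. The needle contains a grid drawing of $K_{2,j}$, so Fact C gives $\ell+H|g|\ge c_0j$. Hence $\ell\ge c_0j/2$, as claimed.

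*The vertices $a$ and $q$ have almost the same height.* Let $T$ be the triangle $aqp$, and let $W$ be the length of its longest chord. Then $\lambda\le W\le D$, and $T$ has area $WH/2$. Put
$$\varepsilon=\frac W{k\lambda}\le\frac W{10D}\le\frac1{10}.$$

Suppose that $v\in\{a,q\}$ is the lowest corner of $T$, and that the middle corner is higher by $m>0$. For this paragraph, move the origin to $v$, and apply a real horizontal shear that makes the side from $v$ to the highest corner vertical. After a reflection, $T$ lies in the strip $0\le\xi\le W$, and the ratio $z=\xi/\eta$ ranges over $[0,W/m]$ on $T\setminus\{v\}$. Give this range the measure
$$\frac{dz}{\max(z,\,W/H)},$$
whose total mass is $1+\ln(H/m)$.

A chord of length at least $\lambda$ at height $\eta\le H$ covers an interval of values $z$ of length at least $\lambda/\eta$. On this interval $\max(z,W/H)\le W/\eta$, so its measure is at least $\lambda/W$. The $k$ needles at $v$ give intervals with disjoint interiors. Therefore $1/\varepsilon\le1+\ln(H/m)$, and
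$$m\le e^{1-1/\varepsilon}H\le\varepsilon H.$$

The same argument applies if $v$ is the highest corner. So both $a$ and $q$ are within $\varepsilon H$ of the middle height. They cannot be the two extreme corners, since $2\varepsilon<1$. Hence one of them is at the middle height. In the coordinates of the lemma, this gives $|\eta(q)|\le\varepsilon H$ and $|\eta(p)|\ge0.9H$.

*Conclusion.* We have $|\eta(q)\xi(p)|\le\varepsilon HD\le WH/10$, whereas
$$|\xi(q)\eta(p)-\eta(q)\xi(p)|=WH.$$
So $\xi(q)\eta(p)$ has the sign of this determinant, and its absolute value is at least $0.9WH$. Since $|\eta(p)|\le H$, we obtain $|\xi(q)|\ge0.9W\ge0.9\lambda$. ∎
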